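\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\lambda}

\title{Boggio's principle for a clamped plate under tension\\ and for its analogues of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the operator $\cL=(-\Delta+\tau_1)\cdots(-\Delta+\tau_m)$ on a ball $B\subset\R^N$, with Dirichlet boundary conditions. Boggio proved in 1905 that its Green function is positive when all the $\tau_j$ vanish. His theorem has been extended to small coefficients and to radial data. We show that if at most one $\tau_j$ is negative, then $\cL$ preserves positivity whenever it is coercive. In particular, the clamped plate operator $\Delta^2-\tau\Delta$ preserves positivity exactly when $\tau$ is a tension of any size, or a compression below the buckling load, and the deflection is then a completely monotone function of $\tau$. As an application we obtain the minimal branch of the MEMS equation $\Delta^2u-\tau\Delta u=\la f(x)(1-u)^{-2}$ for an arbitrary profile $f$. When $f\equiv1$ and $N\ge22$, its extremal solution is singular for every $\tau\ge0$.
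\end{abstract}

\section{Introduction}

An elastic plate, clamped along the boundary of a domain $\Omega\subset\R^N$ and pulled by an electrode placed at distance one, is commonly modelled by
\[
\left\{\begin{array}{ll}
\Delta^2u-\tau\Delta u=\dfrac{\la f(x)}{(1-u)^2}&\hbox{in }\Omega,\\
0<u<1&\hbox{in }\Omega,\\
u=\partial_nu=0&\hbox{on }\partial\Omega
\end{array}\right.
\tag*{$(P)_\la$}
\]
(see \cite{LY,LW3}). Here $u$ is the deflection, $\la>0$ measures the applied voltage, and $f$ is a permittivity profile. The number $\tau$ is the ratio of tension to bending rigidity, and a negative $\tau$ describes a compression.

\medskip\noindent Two limiting cases are well understood. If bending is neglected, the equation is of second order and its theory rests on the maximum principle \cite{EGG}. If tension is neglected and $\Omega$ is a ball, this role is played by the theorem of Boggio \cite{B}, which says that the Dirichlet Green function of $(-\Delta)^m$ on a ball is positive. In that setting, with $f\equiv1$, Cowan, Esposito, Ghoussoub and Moradifam \cite{CEGM} proved that the extremal solution is regular for $N\le8$ and singular for $N\ge9$.

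\medskip\noindent When both terms are kept, a linear question comes first. On a ball, do the conditions
\begin{equation}\label{question}
\Delta^2u-\tau\Delta u\ge0\ \hbox{ in }\Omega,\qquad u=\partial_nu=0\ \hbox{ on }\partial\Omega
\end{equation}
imply that $u\ge0$? The operator is a product of two second order operators, but the boundary conditions cannot be shared between the factors. The implication is false on general domains, already for $\tau=0$ (see \cite{GGS}). On a ball, Grunau and Sweers \cite{GS} showed that Boggio's theorem survives \emph{small} lower order terms. Grunau \cite{G} treated an interval, and Lauren\c{c}ot and Walker \cite{LW2} treated \emph{radial} functions, which led to their study of the radial solutions of $(P)_\la$ in \cite{LW1}. Large tension on general domains was considered by Cassani and Tarsia \cite{CT}, and in all dimensions by Eichmann and Sch\"atzle \cite{ES}, whose threshold for $\tau$ depends on the load. To our knowledge, the question has remained open on the ball for general loads and general $\tau$.

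\medskip\noindent We answer it, together with its analogue in every order. From now on $B$ is the unit ball of $\R^N$, $N\ge2$; other radii follow by scaling. Let
\[
\cL=(-\Delta+\tau_1)\cdots(-\Delta+\tau_m),\qquad \tau_1,\dots,\tau_{m-1}\ge0,\quad\tau_m\in\R,
\]
and let $a$ be the bilinear form of $\cL$ on $H^m_0(B)$. Write $a=a_0+\tau_mb$, where $b$ is the form of $\prod_{j<m}(-\Delta+\tau_j)$. Then $a_0$ is an equivalent scalar product on $H^m_0(B)$, and $b$ is positive and of lower order. Hence
\[
\mu:=\min\Big\{\frac{a_0(u,u)}{b(u,u)}:\ 0\ne u\in H^m_0(B)\Big\}>0,
\]
and $a$ is coercive if and only if $\tau_m>-\mu$. In that range we denote by $\cG:L^2(B)\to H^m_0(B)$ the inverse of $\cL$, which depends analytically on $\tau_m$. At $\tau_m=-\mu$ the operator $\cL$ has a kernel.

\begin{thm}\label{main}
Let $\tau_1,\dots,\tau_{m-1}\ge0$ and $\tau_m>-\mu$. Let $0\le h\in L^2(B)$, $h\not\equiv0$, and $u=\cG h$. Then:
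\begin{enumerate}
\item There is $c>0$ such that $u\ge c\,(1-|x|)^m$ a.e. in $B$.
\item For every integer $i\ge1$ one has $(-1)^i\partial_{\tau_m}^iu\ge0$ a.e. in $B$.
\end{enumerate}
\end{thm}

\noindent For the plate operator, $\mu$ is the buckling load of $B$. Its classical value is $j^2$, where $j$ is the first positive zero of the Bessel function $J_{N/2}$. In order four we obtain the following.

\begin{cor}\label{plate}
Consider the boundary conditions $u=\partial_nu=0$.
\begin{enumerate}
\item The equation $\Delta^2u-\tau\Delta u=h$ in $B$ has a nonnegative classical solution for every $0\le h\in C^\infty(\bar B)$ if and only if $\tau>-j^2$.
\item Let $\tau,\sigma\ge0$. The operator $\Delta^2-\tau\Delta+\sigma$ preserves positivity on every ball if and only if $\sigma\le\tau^2/4$.
\item Let $\Psi(t)\in H^1_0(B)$ be the stream function of a time dependent Stokes flow in the unit disc, with no-slip condition and no forcing. If the initial vorticity $-\Delta\Psi(0)\in L^2(B)$ is nonnegative, then $\Psi(t)\ge0$ for all $t>0$.
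\end{enumerate}
\end{cor}

\noindent So \eqref{question} implies $u\ge0$ under every tension, and under every compression short of buckling. Moreover, raising the tension lowers the deflection at every point, although $\Delta u$ changes sign. Assertion 2 shows that Theorem \ref{main} cannot be extended to complex $\tau_j$.

\medskip\noindent Our method has parallels with two devices of \cite{CEGM}. First, the Hardy--Rellich inequalities of that paper are proved by lowering the order one step at a time. Each step is certified by a positive solution of an equation of Bessel type, that is, by a Bessel pair in the sense of Ghoussoub and Moradifam \cite{GM}. Second, solutions are compared on smaller concentric balls, which a dilation carries back to $B$. We use a chain of Bessel equations in which no step loses anything; this is the factorization of Darboux and Crum \cite{C}.

In \cite{CEGM} the chain controls a quadratic form. A pointwise inequality needs more, because the Green function is a sum over spherical harmonics, and these oscillate. The new point is that an identity coming from dilations (Lemma \ref{dilation}) makes every link of the chain a \emph{completely monotone function of the spherical eigenvalue}. The Green function is then a positive superposition of heat kernels on the sphere.

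For the first link, this complete monotonicity goes back to Hartman and Watson \cite{HW,H}. Our formula \eqref{kernel} is a version of Hadamard's variational formula, which was used to prove positivity in \cite{HJS}. When $m=2$ and $\tau_1=0$, the first factor is the counterpart on the ball of the operator used by Ukai \cite{U} for the Stokes system in a half-space.

\medskip\noindent We now return to $(P)_\la$ on $B$, with $\tau>-j^2$ and $f\in C(\bar B)$, $0\le f\le1$, $f\not\equiv0$.

\begin{dfn}
A solution of $(P)_\la$ is \emph{regular} if $u\in H^2_0(B)\cap C(\bar B)$ and $\max u<1$. It is \emph{stable} (resp. \emph{semi-stable}) if
\[
\int_B(\Delta\phi)^2+\tau\int_B|\nabla\phi|^2-2\la\int_B\frac{f\phi^2}{(1-u)^3}
\]
is positive (resp. nonnegative) for all $0\ne\phi\in H^2_0(B)$. We let $\la^*$ be the supremum of those $\la$ for which a regular solution exists.
\end{dfn}

\begin{thm}\label{mems}
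One has $0<\la^*<\infty$, and the following hold.
\begin{enumerate}
\item For $0<\la<\la^*$ there is a minimal regular solution $u_\la$. It increases with $\la$, it is stable, and it is the only semi-stable regular solution.
\item If $f\equiv1$, $\tau\ge0$ and $N\ge22$, then the extremal solution $u^*=\lim_{\la\nearrow\la^*}u_\la$ is singular, that is, $\sup_Bu^*=1$. Moreover $u_\la$ is the only radial regular solution.
\end{enumerate}
\end{thm}

\noindent The result closest to assertion 2 is that of Moradifam \cite{Mo}, who proved singularity for $N\ge9$ under Navier conditions when $\tau$ is small. Here $\tau\ge0$ is unrestricted. We do not claim that $22$ is optimal, and we leave open the dimensions $9\le N\le21$ with arbitrary tension.

\medskip\noindent We shall use three classical facts (see \cite{SSV}, \cite{M} and \cite{GGS} respectively).

A smooth function $F$ on an open box of $\R^d$ is \emph{completely monotone} if $(-1)^{|\alpha|}\partial^\alpha F\ge0$ for all multi-indices $\alpha$. Sums and products of such functions are completely monotone. By Bernstein's theorem, if $F$ is completely monotone on $(z_0,\infty)$ and continuous at $z_0$, there is a unique finite measure $\omega\ge0$ such that
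\begin{equation}\label{bernstein}
F(z)=\int_{[0,\infty)}e^{-\vartheta(z-z_0)}\,d\omega(\vartheta).
\end{equation}

By Moreau's theorem, given a closed convex cone in a Hilbert space, every vector is an orthogonal sum of an element of the cone and an element of its polar cone.

Finally, for $N\ge5$ and $\phi\in H^2_0(B)$, the inequalities of Rellich and Hardy read
\begin{equation}\label{HR}
\int_B(\Delta\phi)^2\ge\gamma_4\int_B\frac{\phi^2}{|x|^4},\qquad
\int_B|\nabla\phi|^2\ge\gamma_2\int_B\frac{\phi^2}{|x|^2},
\end{equation}
with $\gamma_4=N^2(N-4)^2/16$ and $\gamma_2=(N-2)^2/4$.

\section{The effect of lower order terms on the radial factorization}

Let $Y$ be a spherical harmonic of degree $\ell$ on $S=\partial B$, and put $\nu_\ell=\ell+\frac{N-2}2$. For $\nu=\nu_\ell$,
\begin{equation}\label{separate}
-\Delta\big(r^{-\frac{N-1}2}y(r)Y\big)=r^{-\frac{N-1}2}(H_1y)\,Y,\qquad
H_1=-\partial_r^2+q_1,\quad q_1=\frac{\nu^2-1/4}{r^2}.
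\end{equation}
In this section $\nu\ge0$ is an arbitrary real number and $z=\nu^2$. Primes denote derivatives in $r$.

\begin{dfn}
The \emph{Bessel chain} of $\cL$ is defined for $r>0$ and $t\in\R$ by
\[
\varphi_1(r;t)=r^{\nu+\frac12}\sum_{i\ge0}\frac{(tr^2/4)^i}{i!\,(\nu+1)\cdots(\nu+i)},\qquad
\psi_k=\varphi_k(\cdot\,;\tau_k),
\]
\[
\varphi_{k+1}(r;t)=\frac1{\psi_k(r)}\int_0^r\psi_k(s)\varphi_k(s;t)\,ds\qquad(k<m).
\]
On an interval $(0,r_0]$ where $\psi_k>0$ we set
\[
\Lambda_k=\frac{\psi_k'}{\psi_k},\qquad R_k(s,r)=\frac{\psi_k(s)}{\psi_k(r)}\quad(s\le r),\qquad
D_k=\partial_r-\Lambda_k,\qquad D_k^*=-\partial_r-\Lambda_k,
\]
as well as $q_{k+1}=q_k-2\Lambda_k'$ and $H_{k+1}=-\partial_r^2+q_{k+1}$.
\end{dfn}

\noindent Note that $q_k$ and $\varphi_k$ involve only $\tau_1,\dots,\tau_{k-1}$, which are nonnegative.

\begin{lemma}\label{chain}
The following hold for $1\le k\le m$.
\begin{enumerate}
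\item $\varphi_k(r;t)=r^{\nu+k-\frac12}\,\Phi_k(\nu,r^2\tau_1,\dots,r^2\tau_{k-1},r^2t)$, where $\Phi_k$ is smooth on $[0,\infty)^k\times\R$ and is positive when its last argument is nonnegative. In particular $\psi_k>0$ if $\tau_k\ge0$.
\item $(H_k+t)\varphi_k(\cdot\,;t)=0$, and
\begin{equation}\label{factor}
\prod_{i=1}^m(H_1+\tau_i)=D_1^*\cdots D_{m-1}^*\,(H_m+\tau_m)\,D_{m-1}\cdots D_1 .
\end{equation}
Moreover $H_m+\tau_m=D_m^*D_m$ wherever $\psi_m>0$.
\item For $\tau_1,\dots,\tau_k\ge0$, the product $W_k=\psi_1\cdots\psi_k$ is symmetric in $\tau_1,\dots,\tau_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) This is clear for $k=1$. It follows by induction from the substitution $s=r\varrho$, which gives
\[
\Phi_{k+1}(\nu,\xi,\xi_k,\eta)=\frac1{\Phi_k(\nu,\xi,\xi_k)}\int_0^1\varrho^{2\nu+2k-1}\,\Phi_k(\nu,\varrho^2\xi,\varrho^2\xi_k)\,\Phi_k(\nu,\varrho^2\xi,\varrho^2\eta)\,d\varrho
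\]
for $\xi=(\xi_1,\dots,\xi_{k-1})$.

\smallskip\noindent 2) The equation for $\varphi_1$ is Bessel's equation. Assume that it holds for $\varphi_k$. Taking $t=\tau_k$ gives $\Lambda_k'+\Lambda_k^2=q_k+\tau_k$, whence
\begin{equation}\label{darboux}
D_k^*D_k=H_k+\tau_k,\qquad D_kD_k^*=H_{k+1}+\tau_k .
\end{equation}
By 1), the Wronskian of $\psi_k$ and $\varphi_k=\varphi_k(\cdot\,;t)$ is $O(r^{2\nu+2k})$ at the origin, since the leading terms cancel. Therefore
\begin{equation}\label{wronsk}
\psi_k\varphi_k'-\psi_k'\varphi_k=(t-\tau_k)\int_0^r\psi_k\varphi_k\,ds .
\end{equation}
This says that $D_k\varphi_k=(t-\tau_k)\varphi_{k+1}$, while $D_k^*\varphi_{k+1}=-\varphi_k$ by definition. So $D_kD_k^*\varphi_{k+1}=(\tau_k-t)\varphi_{k+1}$, which is the equation for $\varphi_{k+1}$.

From \eqref{darboux} we get $D_kH_k=H_{k+1}D_k$, and hence
\[
\prod_{i\ge k}(H_k+\tau_i)=D_k^*\prod_{i>k}(H_{k+1}+\tau_i)\,D_k .
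\]
Iterating this identity proves \eqref{factor}.

\smallskip\noindent 3) Let $k\ge2$ and assume that $W_{k-1}$ is symmetric. Then $q_k=q_1-2(\log W_{k-1})''$ is symmetric in $\tau_1,\dots,\tau_{k-1}$. The same is true of $\varphi_k(\cdot\,;t)$. Indeed, two solutions of $(H_k+t)y=0$ of the form given in 1) have zero Wronskian, and the leading coefficient $\Phi_k(\nu,0,\dots,0)$ does not depend on the $\tau_i$. Thus $W_k$ is symmetric in $\tau_1,\dots,\tau_{k-1}$. Also, with $W_0=1$,
\[
W_k=W_{k-2}\int_0^r\varphi_{k-1}(s;\tau_{k-1})\,\varphi_{k-1}(s;\tau_k)\,ds ,
\]
so $W_k$ is symmetric in $\tau_{k-1},\tau_k$ as well.
\end{proof}

\subsection{Dependence of the chain on the spherical eigenvalue}

The recursion $q_{k+1}=q_k-2\Lambda_k'$ gives no information on the signs of the $z$-derivatives of $q_{k+1}$. Dilations provide a second formula, which does. For $1\le i\le k$, let $R_{k,i}$ be the function $R_k$ of the chain in which $\tau_i$ and $\tau_k$ have been exchanged.

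\begin{lemma}\label{dilation}
If $\tau_1,\dots,\tau_k\ge0$, then
\begin{equation}\label{key}
q_{k+1}(r)=\frac{z-1/4}{r^2}+\frac2r\sum_{i=1}^k\Lambda_i(r)-\frac4r\sum_{i=1}^k\tau_i\int_0^rR_{k,i}(s,r)^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{chain}(1), $W_k$ is $r^{k\nu+k^2/2}$ times a function of $\nu,r^2\tau_1,\dots,r^2\tau_k$. Hence
\[
r(\log W_k)'=k\nu+\frac{k^2}2+2\sum_{i=1}^k\tau_i\,\partial_{\tau_i}\log W_k .
\]
Differentiating in $r$, we find
\begin{equation}\label{euler}
(\log W_k)'+r(\log W_k)''=2\sum_{i=1}^k\tau_i\,\partial_{\tau_i}(\log W_k)' .
\end{equation}
In the sum $(\log W_k)'=\Lambda_1+\dots+\Lambda_k$, only the last term depends on $\tau_k$. Divide \eqref{wronsk} by $(t-\tau_k)\psi_k\varphi_k$ and let $t\to\tau_k$. This yields
\[
\partial_{\tau_k}(\log W_k)'=\partial_{\tau_k}\Lambda_k=\int_0^rR_k(s,r)^2\,ds .
\]
Since $W_k$ is symmetric, it follows that $\partial_{\tau_i}(\log W_k)'=\int_0^rR_{k,i}^2\,ds$ for every $i\le k$. Inserting \eqref{euler} in $q_{k+1}=q_1-2(\log W_k)''$ gives \eqref{key}.
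\end{proof}

\begin{prop}\label{cm}
Let $0<s\le r\le1$. As functions of $z\in(0,\infty)$:
\begin{enumerate}
\item $\partial_zq_k(r)-r^{-2}$ is completely monotone whenever $\tau_1,\dots,\tau_{k-1}\ge0$.
\item $\partial_z\Lambda_k(r)$ and $R_k(s,r)$ are completely monotone whenever $\tau_1,\dots,\tau_k\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $k$, for all nonnegative parameters at once. Assertion 1 is trivial for $k=1$. Assertion 1 for $k$ implies assertion 2 for $k$, by Lemma \ref{param} of the Appendix applied to $\psi_k''=(q_k+\tau_k)\psi_k$.

Suppose now that assertion 2 holds up to $k$. Then each $\partial_z\Lambda_i$, $i\le k$, is completely monotone. So is each $R_{k,i}^2$, and hence so is $-\partial_z\int_0^rR_{k,i}^2\,ds$. As $\tau_i\ge0$, formula \eqref{key} gives assertion 1 for $k+1$.
\end{proof}

\section{Positivity of the Green operator for $\tau_m>-\mu$}

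Throughout this section $\tau_m>-\mu$, and we write $z_\ell=\nu_\ell^2$. We first deal with the last link of the chain, whose parameter may be negative.

Let $\mathcal E_k$ be the space of functions $r^{\nu+k-1/2}e(r^2)$ with $e$ smooth up to $0$. If $\psi_k>0$ on $(0,r_0]$, put
\[
T_kg(r)=\int_r^{r_0}R_k(r,\rho)\,g(\rho)\,d\rho,\qquad T_k^*g(r)=\int_0^rR_k(s,r)\,g(s)\,ds .
\]
Then $D_kT_kg=-g$ and $D_k^*T_k^*g=-g$. The operator $T_k$ raises the order of vanishing at $r_0$ by one. It also maps $\mathcal E_{k+1}$ into $\mathcal E_k$, because $g/\psi_k$ is $r$ times a smooth function of $r^2$ when $g\in\mathcal E_{k+1}$. Finally, if $\nu=\nu_\ell$ and $y\in\mathcal E_1$, then $r^{-(N-1)/2}yY=e(r^2)\,r^\ell Y$ is smooth at the origin.

\begin{lemma}\label{last}
For every $z\ge z_0$, one has $\psi_m>0$ on $(0,1]$. Moreover, $R_m(s,r)$ is completely monotone in $(z,\tau_m)\in(z_0,\infty)\times(-\mu,\infty)$.
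\end{lemma}

\begin{proof}
First let $z=z_0$, and suppose that $\psi_m(r_0)=0$ for some $r_0\in(0,1]$. The function $y=T_1\cdots T_{m-1}\psi_m$ belongs to $\mathcal E_1$ and vanishes to order $m$ at $r_0$. It satisfies $D_{m-1}\cdots D_1y=\pm\psi_m$. By \eqref{separate} and \eqref{factor}, $u=r^{-(N-1)/2}y$ is a nontrivial smooth solution of $\cL u=0$ in $B_{r_0}$ with zero Dirichlet data. Its extension by zero lies in $H^m_0(B)$ and has $a(u,u)=0$. This contradicts coercivity.

Denote by $\bar\psi>0$ and $\bar q$ the functions $\psi_m$ and $q_m$ at $z=z_0$. Let $z>z_0$. By Proposition \ref{cm}(1), $q_m>\bar q$. If $\psi_m$ had a first zero $r_0\le1$, then
\[
0\ge\bar\psi(r_0)\psi_m'(r_0)=\int_0^{r_0}(q_m-\bar q)\,\bar\psi\,\psi_m\,ds>0 ,
\]
which is absurd. There is no boundary term at the origin, since the Wronskian is $O(r^{\nu+\nu_0+2m-2})$ and $\nu>0$.

The last assertion now follows from Lemma \ref{param} with $Q=q_m+\tau_m$. Indeed $\partial_{\tau_m}Q=1$, and $\partial_zQ$ is completely monotone in $z$ and independent of $\tau_m$.
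\end{proof}

\noindent From now on $r_0=1$. The kernel of $T_1\cdots T_m$ is
\[
K(r,\rho;z)=\int_{r<s_1<\dots<s_{m-1}<\rho}R_1(r,s_1)R_2(s_1,s_2)\cdots R_m(s_{m-1},\rho)\,ds_1\cdots ds_{m-1},
\]
where $K=R_1$ if $m=1$. The kernel of $T_1\cdots T_mT_m^*\cdots T_1^*$ is therefore
\begin{equation}\label{kernel}
G(r,s;z)=\int_{\max(r,s)}^1K(r,\rho;z)\,K(s,\rho;z)\,d\rho .
\end{equation}
By Proposition \ref{cm} and Lemma \ref{last}, $K$ and $G$ are completely monotone in $(z,\tau_m)$ for fixed positive radii. They are also continuous up to $z=z_0$, together with their $\tau_m$-derivatives.

\begin{lemma}\label{mode}
Let $g\in C_c^\infty(0,1)$ and let $Y$ have degree $\ell$. Then
\[
\cG\big(r^{-\frac{N-1}2}gY\big)=r^{-\frac{N-1}2}yY,\qquad\hbox{where }\ y(r)=\int_0^1G(r,s;z_\ell)\,g(s)\,ds .
\]
\end{lemma}

\begin{proof}
The function $T_m^*\cdots T_1^*g$ is smooth and vanishes near $0$, so it belongs to $\mathcal E_{m+1}$. Hence $y=T_1\cdots T_mT_m^*\cdots T_1^*g$ belongs to $\mathcal E_1$ and vanishes to order $m$ at $r=1$. It also satisfies $D_1^*\cdots D_m^*D_m\cdots D_1y=g$. By \eqref{separate} and Lemma \ref{chain}(2), $r^{-(N-1)/2}yY$ is a smooth solution of the Dirichlet problem, and this solution is unique.
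\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Let $A=-\Delta_S+z_0$, which acts as $z_\ell$ on the harmonics of degree $\ell$. If $F$ is as in \eqref{bernstein}, then
\begin{equation}\label{heat}
F(A)=\int_{[0,\infty)}e^{\vartheta\Delta_S}\,d\omega(\vartheta).
\end{equation}
Thus $F(A)$ preserves positivity on $L^2(S)$, its norm is $F(z_0)$, and $F(A)1=F(z_0)$.

For a function $v$ on $B$, write $\tilde v(r)=r^{(N-1)/2}v(r\,\cdot)\in L^2(S)$. Let $h\in L^2(B)$ be supported in an annulus $\{\alpha\le|x|\le\beta\}$, with $0<\alpha<\beta<1$, and let $u=\cG h$. Then, for a.e. $r$,
\begin{equation}\label{rep}
\tilde u(r)=\int_\alpha^\beta G(r,s;A)\,\tilde h(s)\,ds .
\end{equation}
Indeed, by Lemma \ref{mode} and the continuity of $\cG$ in $L^2$, both sides have the same coefficient on every spherical harmonic.

It follows that $h\ge0$ implies $u\ge0$. The same argument applies to $(-\partial_{\tau_m})^i\cG$, whose kernel $(-\partial_{\tau_m})^iG$ is also completely monotone in $z$. By density, all these operators preserve positivity on $L^2(B)$. This proves assertion 2.

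\smallskip
To prove assertion 1, we may now replace $h$ by its restriction to an annulus as above, on which it is not identically zero. Fix $\rho_0\in(\beta,1)$. Below, $c$ denotes positive constants independent of $r$, $s$ and $\rho$.

By \eqref{dLambda} we have $\partial_z\Lambda_k>0$ for all $k$. So $K(s,\rho;z)$ is strictly decreasing in $z$ when $s<\rho$. By compactness there is $\delta>0$ such that
\[
K(s,\rho;z_0)-K(s,\rho;z_1)\ge\delta\,K(s,\rho;z_0)\ge c\qquad\hbox{for }s\in[\alpha,\beta],\ \rho\in[\rho_0,1].
\]
Let $\omega$ be the measure representing $K(s,\rho;\cdot)$, whose total mass is $|\omega|=K(s,\rho;z_0)$. Put $\vartheta_0=\delta/(2N-2)$. Since $z_1-z_0=N-1$,
\[
\delta|\omega|\le\int\big(1-e^{-(N-1)\vartheta}\big)\,d\omega\le\frac\delta2|\omega|+\omega([\vartheta_0,\infty)).
\]
Thus $\omega([\vartheta_0,\infty))\ge c$. The heat kernel of $S$ has a positive lower bound for $\vartheta\ge\vartheta_0$, so \eqref{heat} gives
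\[
K(s,\rho;A)\,\tilde h(s)\ge c\int_S\tilde h(s).
\]
Discarding the radii $\rho<\rho_0$ in \eqref{kernel}, we deduce from \eqref{rep} that
\[
\tilde u(r)\ge c\int_{\max(r,\rho_0)}^1K(r,\rho;z_0)\,d\rho .
\]

In the integral defining $K(r,\rho;z_0)$, keep only the region where $s_1>(r+\rho)/2$. Since $\rho\ge\rho_0$, in that region $R_k\ge c$ for $k\ge2$, and $R_1\ge c\,r^{\nu_0+1/2}=c\,r^{(N-1)/2}$. Hence
\[
K(r,\rho;z_0)\ge c\,r^{\frac{N-1}2}(\rho-r)^{m-1},
\]
and this also holds for $m=1$. Integrating in $\rho$ yields $u\ge c\,(1-r)^m$. \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary \ref{plate}.}
1) For $\tau>-j^2$, apply Theorem \ref{main} with $(\tau_1,\tau_2)=(0,\tau)$.

Conversely, let $\tau=-k^2$ with $k\ge j$. Let $J$ be the regular solution of $J''+\frac{N-1}tJ'+J=0$ with $J(0)=1$. Its first positive critical point is $j$, and $J^2+J'^2$ is strictly decreasing. The function $w(r)=J(kr)-J(k)$ satisfies $\Delta^2w+k^2\Delta w=0$ and $w(1)=0$. If $u\ge0$ is a classical solution with load $h$, then $\Delta u=\partial_n^2u\ge0$ on $S$, and Green's formula gives
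\[
\int_Bhw=-w'(1)\int_S\Delta u .
\]
If such a $u$ existed for every smooth $h\ge0$, then $w$ would have one sign and $w'(1)\ne0$. But $w'(1)=0$ when $k=j$. When $k>j$ we have $J(j)<J(k)<1$, so $w$ changes sign.

\smallskip\noindent 2) If $\sigma\le\tau^2/4$, the operator has the form $\cL$ with $\tau_1,\tau_2\ge0$, and this remains true after scaling.

Let $\sigma>\tau^2/4$, and suppose that positivity is preserved on every ball. The operator is coercive on $H^2(\R^N)$. For $0\le h\in C_c^\infty(\R^N)$, the solutions on $B_R$ therefore converge, as $R\to\infty$, to the solution on $\R^N$, which is a nonnegative Schwartz function. Integrate it in $x_2,\dots,x_N$ and let $h$ tend to a Dirac mass. We find that the decaying fundamental solution of $\partial_x^4-\tau\partial_x^2+\sigma$ on $\R$ is nonnegative. But the characteristic roots are not real, so this function is a nontrivial damped oscillation for $x>0$, a contradiction.

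\smallskip\noindent 3) For $\tau>0$, the Laplace transform $\int_0^\infty e^{-\tau t}\Psi(t)\,dt$ lies in $H^2_0(B)$ and solves $\Delta^2u-\tau\Delta u=-\Delta\Psi(0)$. Let $0\le\phi\in L^2(B)$. By Theorem \ref{main}, the bounded continuous function $t\mapsto\int_B\Psi(t)\phi$ has a completely monotone Laplace transform. By Bernstein's theorem it is nonnegative. \hfill$\Box$

\section{The extremal solution is singular for $N\ge22$ under any tension}

In this section $\cL=\Delta^2-\tau\Delta$ with $\tau>-j^2$, and $F(u)=(1-u)^{-2}$. By elliptic regularity $\cG$ is compact on $C(\bar B)$. The regular solutions of $(P)_\la$ are the continuous solutions of $u=\la\cG(fF(u))$ with $\max u<1$; their positivity follows from Theorem \ref{main}. With that theorem in hand, the minimal branch is obtained by the usual arguments (compare \cite{CEGM,DDGM}).

\medskip\noindent{\bf Proof of Theorem \ref{mems}(1).} The implicit function theorem at $(\la,u)=(0,0)$ gives $\la^*>0$. Every regular solution satisfies $1>u\ge\la\,\cG f$, so $\la^*<\infty$.

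Let $\la<\la^*$. By Theorem \ref{main}, the iterates $u_0=0$, $u_{i+1}=\la\cG(fF(u_i))$ increase, and they stay below every regular solution whose parameter is at least $\la$. They converge to a minimal regular solution $u_\la$, which increases with $\la$ and is radial if $f$ is.

Set $V=\la fF'(u_\la)$. Let $\sigma$ be the minimum of $a(\phi,\phi)$ under the constraint $\int_BV\phi^2=1$, and let $\phi$ be a minimizer. Moreau's theorem for the scalar product $a$ gives $\phi=\phi_1+\phi_2$, where $\phi_1\ge0$, $a(\phi_1,\phi_2)=0$, and $a(\phi_2,\chi)\le0$ for all $\chi\ge0$. Taking $\chi=\cG h$ with $h\ge0$ shows that $\phi_2\le0$. Then $\phi_1-\phi_2\ge|\phi|$ has the same energy as $\phi$. So we may assume that $\phi\ge0$, and $\cL\phi=\sigma V\phi$.

Pick $\la'\in(\la,\la^*)$ and let $w=u_{\la'}-u_\la\ge0$. By convexity of $F$,
\[
\sigma\int_BV\phi w=a(\phi,w)\ge\int_BV\phi w+(\la'-\la)\int_Bf\phi .
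\]
The last integral is positive because $\int_BV\phi^2>0$. Hence $\sigma>1$, and $u_\la$ is stable.

If $u$ is a semi-stable regular solution, then $w=u-u_\la\ge0$ satisfies
\[
\la\int_BfF'(u)\,w^2\le a(w,w)=\la\int_Bf\,\big(F(u)-F(u_\la)\big)\,w .
\]
Strict convexity forces $fw\equiv0$. Then $a(w,w)=0$, and so $u=u_\la$. \hfill$\Box$

\medskip\noindent For assertion 2 we follow the scheme of \cite{CEGM}. A comparison on concentric balls bounds the linearized potential by an explicit singular profile, and \eqref{HR} then rules out a turning point. Here the barrier is adapted to the tension $\tau r^2$ seen at scale $r$.

\begin{lemma}\label{bound}
Let $f\equiv1$ and $\tau\ge0$, and let $u$ be a radial regular solution of $(P)_\la$. For $0<r\le1$, define $\kappa=\kappa(r)\ge2$ by $(\kappa-2)(\kappa+N)=\tau r^2$. Then
\[
\frac{2\la}{(1-u(r))^3}\le\frac{4N\tau r^2+16N(\kappa+N)}{r^4}.
\]
\end{lemma}

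\begin{proof}
The function $u$ is smooth, and so is $p(s)=-u'(s)/s$. Write $\Delta_{N+2}p=p''+\frac{N+1}sp'$. Since $(\Delta u)'=-s\,\Delta_{N+2}p$, integrating the equation over $B_s$ gives
\[
-\Delta_{N+2}p+\tau p=\frac\la{s^N}\int_0^s\rho^{N-1}F(u(\rho))\,d\rho,\qquad p(1)=0 .
\]
The maximum principle in $\R^{N+2}$ shows that $p\ge0$, so $u$ is nonincreasing. The right hand side is therefore at least $\la F(u(r))/N$ for $s\le r$.

Let $e(s)=1-\varrho^\kappa$, where $\varrho=s/r\in[0,1]$. Then
\[
r^2(-\Delta_{N+2}e+\tau e)=\kappa(\kappa+N)\varrho^{\kappa-2}+\tau r^2(1-\varrho^\kappa).
\]
By the choice of $\kappa$, the derivative of this expression in $\varrho$ is $\kappa\tau r^2\varrho^{\kappa-3}(1-\varrho^2)\ge0$. So the expression is at most $\kappa(\kappa+N)$. Comparison on the ball of radius $r$ in $\R^{N+2}$ yields
\[
p\ge\frac{\la r^2F(u(r))}{N\kappa(\kappa+N)}\,e .
\]
Since $\int_0^rs\,e(s)\,ds=\frac{\kappa r^2}{2(\kappa+2)}$, we obtain
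\[
1-u(r)\ge u(0)-u(r)=\int_0^rs\,p(s)\,ds\ge\frac{\la r^4F(u(r))}{2N(\kappa+2)(\kappa+N)} .
\]
It remains to note that $(\kappa+2)(\kappa+N)=\tau r^2+4(\kappa+N)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{mems}(2).} Put $\eta=\kappa-2\ge0$, so that $\tau r^2=\eta(\eta+N+2)$. By \eqref{HR} and Lemma \ref{bound}, every radial regular solution $u$ satisfies
\[
a(\phi,\phi)-2\la\int_B\frac{\phi^2}{(1-u)^3}\ge\int_BE\,\frac{\phi^2}{|x|^4}\qquad\hbox{for all }\phi\in H^2_0(B),
\]
where
\[
E=\gamma_4-16N(N+2)+\eta\big[(\gamma_2-4N)(\eta+N+2)-16N\big].
\]
For $N=22$ one has $E=1353-64\eta+12\eta^2>0$. For $N\ge23$ one has $\gamma_2-4N>16$, so the bracket is positive. Also $(N-4)^2\ge361>256(N+2)/N$, which means that $\gamma_4>16N(N+2)$. Hence $E>0$ for all $N\ge22$.

Thus every radial regular solution is stable. For $\la<\la^*$ it coincides with $u_\la$, by assertion 1.

Suppose that $\sup_Bu^*<1$. Then $u^*$ is a radial regular solution of $(P)_{\la^*}$, and so it is stable. The derivative at $u^*$ of the map $u\mapsto u-\la^*\cG(F(u))$ on $C(\bar B)$ is therefore injective. It is a compact perturbation of the identity, so it is invertible. The implicit function theorem then gives regular solutions for some $\la>\la^*$, contrary to the definition of $\la^*$. \hfill$\Box$

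\section{Appendix: Bessel equations depending on parameters}

We prove here the lemma used in Sections 2 and 3. Results of this kind for linear differential equations are due to Hartman \cite{H}. We give a short proof of the form that we need.

\begin{lemma}\label{param}
Let $U\subset(0,\infty)\times\R^{d-1}$ be an open box, with points $\xi=(\xi_1,\dots,\xi_d)$, where $\xi_1=z$. Let
\[
\psi(r;\xi)=r^{\sqrt z+\alpha}\,\Phi(r^2;\xi),
\]
where $\alpha\ge\frac12$ and $\Phi$ is smooth and positive on $[0,1]\times U$. Put $Q=\psi''/\psi$, $\Lambda=\psi'/\psi$ and $R(s,r)=\psi(s)/\psi(r)$. Assume that $\partial_{\xi_i}Q(r;\cdot)$ is completely monotone on $U$ for all $i$ and all $r\in(0,1]$. Then $\partial_{\xi_i}\Lambda(r)$ and $R(s,r)$ are completely monotone on $U$ for $0<s\le r\le1$, and
\begin{equation}\label{dLambda}
\partial_{\xi_i}\Lambda(r)=\int_0^r\partial_{\xi_i}Q(s)\,R(s,r)^2\,ds .
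\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\Lambda'+\Lambda^2=Q$ in $\xi_i$ gives
\[
(\psi^2\,\partial_{\xi_i}\Lambda)'=\psi^2\,\partial_{\xi_i}Q .
\]
At the origin, $\psi^2\partial_{\xi_i}\Lambda=O(r^{2\sqrt z+2\alpha-1})$ tends to zero. This proves \eqref{dLambda}. Each $\xi$-derivative of the integrand in \eqref{dLambda} is bounded by $Cs^{2\sqrt z+2\alpha-2}$ times a power of $1+|\log s|$, locally uniformly in $U$. Since $2\sqrt z+2\alpha-2>-1$, we may differentiate under the integral sign any number of times.

Let $\mathcal M_n$ be the class of smooth functions $F$ on $U$ with $(-1)^{|\beta|}\partial^\beta F\ge0$ for all $|\beta|\le n$. It is closed under products, by Leibniz's rule. Clearly $R(s,r)\in\mathcal M_0$.

Assume that $R(s,r)\in\mathcal M_n$ for all $s\le r$. Then $\partial_{\xi_i}\Lambda(r)\in\mathcal M_n$ for all $r$, by \eqref{dLambda}. Since $R(s,r)=\exp\big(-\int_s^r\Lambda\big)$, it follows that
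\[
-\partial_{\xi_i}R(s,r)=R(s,r)\int_s^r\partial_{\xi_i}\Lambda(\rho)\,d\rho\ \in\mathcal M_n\qquad\hbox{for every }i .
\]
Hence $R(s,r)\in\mathcal M_{n+1}$, and the lemma follows by induction on $n$.
\end{proof}

\end{document}
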